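\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Average discrepancy of fractional factorial designs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Xu and Lin (2012) showed that the centered $L_2$-discrepancy of a
three-level design, averaged over level permutations, is an explicit linear
function of the word-length pattern. We prove this by averaging one
$3\times3$ matrix and reading off its two eigenvalues. The argument starts
from the definitions, applies to every three-level design, and needs no
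Hamming distances, Krawtchouk polynomials, MacWilliams identities or
auxiliary lemmas. It carries over to any number of levels. The same matrix
also gives short proofs of their two theorems on regular $3^{n-1}$ designs.
\end{abstract}

\section{Introduction}

Fractional factorial designs are commonly ranked by aberration
[\citet{FH1980}, \citet{XW2001}] or by a measure of uniformity such as the
centered $L_2$-discrepancy [\citet{H1998}]. Aberration ignores the labels of
the levels, but with three or more levels the discrepancy depends on them.
For example, the nine-run designs defined by $x_1+x_2+x_3\equiv0$ and by
$x_1+x_2+x_3\equiv1\pmod 3$ differ only in the labels of one factor. Their
word-length patterns agree, yet their discrepancies are $0.033034$ and
$0.033186$.

\citet{FM2000} expressed the discrepancy of a regular two-level design
through its word-length pattern. \citet{TXL2012} found that such an
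expression exists for three levels once the discrepancy is averaged over
level permutations. This is their key theorem, and it supports their method
of constructing uniform designs from minimum aberration designs.
\citet{TX2013} extended it to any number of levels, and \citet{ZX2014} to
discrepancies defined by other reproducing kernels.

The original proof has two parts. The first counts the effect of the
permutations on each run and each pair of runs, and arrives at a generating
function of Hamming distances. The second converts that function into the
word-length pattern, using the MacWilliams transform, its inversion and a
generating function for Krawtchouk polynomials. As far as we know, the later
extensions also pass through Hamming distances. The conversion can be
shortened by expanding products of contrasts over pairs of runs, as in the
wordlength enumerator of \citet{TX2021}; see also \citet{HL2002}, who
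recovered aberration from a discrepancy with a suitable kernel. That route
still leaves a sum over pairs of runs to be computed and an identity for it
to be proved.

Here we keep the design fixed and permute the matrix of the discrepancy
instead. For each factor this matrix averages to $J+\frac29I$, where $J$ is
the all-one matrix and $I$ is the identity. Since $J$ annihilates contrasts,
the factorial contrasts that define the word-length pattern are eigenvectors
of the averaged form. The word-length pattern therefore appears directly,
and the counting and the conversion are both unnecessary.

The tools are not new. Kronecker product forms of the discrepancy go back to
\citet{FM2000} and \citet{MFL2003}, and \citet{SCL2011} wrote it as a
quadratic polynomial by means of indicator functions. The eigenvectors we use
are the classical ones of the Hamming scheme [\citet{D1973}], which also
underlie the MacWilliams identities. The idea of averaging one factor at a
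time is that of \citet{TXL2012}. Our contribution is to combine these into a
shorter proof, which assumes no result from any of these papers.

Section~\ref{sec:ave} gives the definitions, the main theorem and its
multilevel form. Section~\ref{sec:reg} treats regular $3^{n-1}$ designs, and
Section~\ref{sec:con} concludes. The proofs are collected in the Appendix.

\section{Average discrepancy and word-length pattern}\label{sec:ave}

An $(N,s^n)$-design is an $N\times n$ matrix $D=(x_{ik})$ with entries in
$\{0,\ldots,s-1\}$, whose rows are called runs. We assume neither regularity
nor balance, and runs may be repeated. The \emph{frequency vector} $f$ of $D$
is indexed by $x\in\{0,\ldots,s-1\}^n$, and $f(x)$ is the proportion of runs
equal to $x$. We write $\one$ for the all-one vector of length $s$, a prime
for the transpose, and $M^{\otimes n}$ for the $n$th Kronecker power of $M$.

Let $p_0=\one,p_1,\ldots,p_{s-1}$ be orthogonal vectors in $\mathbb R^s$,
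each of squared length $s$. For $s=3$ the usual choice is
\[
p_0=(1,1,1)',\qquad p_1=\sqrt{3/2}\,(-1,0,1)',\qquad
p_2=\sqrt{1/2}\,(1,-2,1)'.
\]
For $t\in\{0,\ldots,s-1\}^n$, put $P_t=p_{t_1}\otimes\cdots\otimes p_{t_n}$
and let $|t|$ be the number of nonzero entries of $t$. The vectors $P_t$ form
an orthogonal basis, and each has squared length $s^n$. Those with $|t|=j$
are the $j$-factor interaction contrasts, and $P_t'f$ is the mean of $P_t$
over the runs of $D$. Thus the definition of the (generalized) word-length
pattern in \citet{XW2001} and \citet{TXL2012} reads
\begin{equation}\label{eq:A}
A_j(D)=\sum_{|t|=j}(P_t'f)^2,\qquad j=0,\ldots,n.
\end{equation}
In particular, $A_0(D)=1$.

With $u_{ik}=(2x_{ik}+1)/(2s)$, the (squared) centered $L_2$-discrepancy is
\begin{equation}\label{eq:CD}
\begin{split}
\phi(D)={}&\Bigl(\frac{13}{12}\Bigr)^n
-\frac2N\sum_{i=1}^N\prod_{k=1}^n
\Bigl(1+\tfrac12\bigl|u_{ik}-\tfrac12\bigr|
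       -\tfrac12\bigl|u_{ik}-\tfrac12\bigr|^2\Bigr)\\
&+\frac1{N^2}\sum_{i,j=1}^N\prod_{k=1}^n
\Bigl(1+\tfrac12\bigl|u_{ik}-\tfrac12\bigr|
       +\tfrac12\bigl|u_{jk}-\tfrac12\bigr|
       -\tfrac12|u_{ik}-u_{jk}|\Bigr).
\end{split}
\end{equation}
Let $\bar\phi(D)$ be its mean over all $(s!)^n$ ways of choosing a level
permutation for each column of $D$. The main result is Theorem 2.2 of
\citet{TXL2012}.

\begin{theorem}\label{thm:main}
Every $(N,3^n)$-design $D$ satisfies
\[
\bar\phi(D)=\Bigl(\frac{13}{12}\Bigr)^n-\Bigl(\frac{29}{27}\Bigr)^n
+\Bigl(\frac{29}{27}\Bigr)^n\sum_{j=1}^n\Bigl(\frac2{29}\Bigr)^jA_j(D).
\]
\end{theorem}

The proof explains the constants. The matrix $J+\frac29I$ has eigenvalue
$29/9$ on constant vectors and $2/9$ on contrasts, and the weight $2/29$ is
their ratio.

\begin{example}\label{ex:nine}
Both designs in the Introduction have $(A_1,A_2,A_3)=(0,0,2)$, so
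Theorem~\ref{thm:main} gives
$\bar\phi=(13/12)^3-(29/27)^3+2(2/27)^3\approx0.033135$.
\end{example}

The same argument gives the multilevel formula of \citet{TX2013} and
\citet{ZX2014}, which we state in matrix form. For a constant $c$, a vector
$h\in\mathbb R^s$ and a real symmetric $s\times s$ matrix $K$, both indexed
by the levels, define
\[
\psi(D)=c-\frac2N\sum_{i=1}^N\prod_{k=1}^nh(x_{ik})
+\frac1{N^2}\sum_{i,j=1}^N\prod_{k=1}^nK(x_{ik},x_{jk}),
\]
and let $\bar\psi(D)$ be its mean over level permutations.

\begin{theorem}\label{thm:gen}
Let $s\ge2$, and put
\[
m=\frac{\one'h}{s},\qquad \lambda_0=\frac{\one'K\one}{s^2},\qquad
\lambda_1=\frac{s^{-1}\tr K-\lambda_0}{s-1}.
\]
Every $(N,s^n)$-design $D$ satisfies
\[
\bar\psi(D)=c-2m^n+\sum_{j=0}^n\lambda_0^{\,n-j}\lambda_1^{\,j}A_j(D).
\]
\end{theorem}

\section{Regular three-level designs and the $\beta$-word-length pattern}
\label{sec:reg}

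Take $s=3$ and the polynomial contrasts $p_1,p_2$ displayed above. The
$\beta$-word-length pattern of \citet{CY2004} groups contrasts by degree:
\[
\beta_j(D)=\sum_{t_1+\cdots+t_n=j}(P_t'f)^2.
\]
A regular $3^{n-1}$ minimum aberration design is the solution set of one
linear equation modulo 3 in which all $n$ variables occur. Reversing the
levels of a factor, $x\mapsto2-x$, changes neither $\phi$ nor any $\beta_j$.
After such reversals all coefficients equal 1, so it suffices to consider
\[
D_b=\{x\in\{0,1,2\}^n: x_1+\cdots+x_n\equiv n+b\pmod 3\},\qquad b=0,1,2.
\]
The next statement contains Theorems 3.3 and 4.1 of \citet{TXL2012}. Their
proofs use a bijection between pairs of runs and two recursions. Ours is a
direct evaluation.

\begin{theorem}\label{thm:reg}
Let $n\ge2$, $\varepsilon_0=2$ and $\varepsilon_1=\varepsilon_2=-1$. Then
\begin{align*}
\phi(D_b)&=\Bigl(\frac{13}{12}\Bigr)^n-\Bigl(\frac{29}{27}\Bigr)^n
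+2\Bigl(\frac2{27}\Bigr)^n+\varepsilon_b\Bigl(-\frac1{27}\Bigr)^n,\\
\beta_n(D_b)&=\frac{2+(-1)^n\varepsilon_b}{2^n}.
\end{align*}
Consequently, every regular $3^{n-1}$ minimum aberration design $D$ satisfies
\[
\phi(D)=\Bigl(\frac{13}{12}\Bigr)^n-\Bigl(\frac{29}{27}\Bigr)^n
+2\Bigl(\frac2{27}\Bigr)^n-2\Bigl(\frac1{27}\Bigr)^n
+\Bigl(\frac2{27}\Bigr)^n\beta_n(D).
\]
\end{theorem}

For $n=3$ and $b=0,1$ this gives the two values in the Introduction. The mean
of $\phi(D_b)$ over $b=0,1,2$ is the value in Example~\ref{ex:nine}.

\section{Conclusion}\label{sec:con}

Averaging over level permutations turns the one-factor matrix of a
discrepancy into a combination of $J$ and $I$. Such a matrix treats all
contrasts alike, so its Kronecker power weights an interaction only by the
number of factors involved. This is why the average discrepancy is a linear
function of the word-length pattern.

\appendix
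\section*{Appendix: Proofs of the theorems}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The levels $0,1,2$ give $u=\frac16,\frac12,\frac56$. With these values, the
$k$th factors of the two products in \eqref{eq:CD} are $h(x_{ik})$ and
$K(x_{ik},x_{jk})$, where
\[
h=\one+\tfrac19(1,0,1)',\qquad K=J+\tfrac13\diag(1,0,1).
\]
Collecting equal runs, we can write \eqref{eq:CD} as
\begin{equation}\label{eq:form}
\phi(D)=(13/12)^n-2f'h^{\otimes n}+f'K^{\otimes n}f.
\end{equation}

Permuting the levels of column $k$ amounts to keeping $f$ fixed and permuting
the triple $(1,0,1)$ in the $k$th copies of $h$ and $K$. This triple averages
to $(\frac23,\frac23,\frac23)$, so $h$ averages to $\frac{29}{27}\one$ and
$K$ to $\bar K=J+\frac29I$. The columns are permuted independently, the
Kronecker product is linear in each factor, and $f'\one^{\otimes n}=1$. Hence
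\begin{equation}\label{eq:mean}
\bar\phi(D)=(13/12)^n-2(29/27)^n+f'\bar K^{\otimes n}f.
\end{equation}

Since $Jp_0=3p_0$ and $Jp_1=Jp_2=0$, the matrix $\bar K$ has eigenvalue
$29/9$ on $p_0$ and $2/9$ on $p_1$ and $p_2$. So $P_t$ is an eigenvector of
$\bar K^{\otimes n}$ with eigenvalue $(29/9)^{n-|t|}(2/9)^{|t|}$. Expanding
$f=3^{-n}\sum_t(P_t'f)P_t$ and using \eqref{eq:A}, we get
\[
f'\bar K^{\otimes n}f
=\sum_t\Bigl(\frac{29}{27}\Bigr)^{n-|t|}\Bigl(\frac2{27}\Bigr)^{|t|}(P_t'f)^2
=\Bigl(\frac{29}{27}\Bigr)^n\sum_{j=0}^n\Bigl(\frac2{29}\Bigr)^jA_j(D).
\]
Substituting this into \eqref{eq:mean}, with $A_0(D)=1$, proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
As before, $\psi(D)=c-2f'h^{\otimes n}+f'K^{\otimes n}f$. Under level
permutations $h$ averages to $m\one$. The average $\bar K$ of $K$ has equal
diagonal entries and equal off-diagonal entries, so it is a combination of
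$J$ and $I$. It therefore has one eigenvalue on $p_0$ and a common eigenvalue
on $p_1,\ldots,p_{s-1}$. Averaging preserves the sum of the entries and the
trace, so these eigenvalues are $s\lambda_0$ and
$(\tr K-s\lambda_0)/(s-1)=s\lambda_1$. Thus
$\bar\psi(D)=c-2m^n+f'\bar K^{\otimes n}f$, and expanding
$f=s^{-n}\sum_t(P_t'f)P_t$ gives
$f'\bar K^{\otimes n}f=\sum_t\lambda_0^{\,n-|t|}\lambda_1^{\,|t|}(P_t'f)^2$.
The result follows from \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Take $h$ and $K$ as in \eqref{eq:form}, and let $g=3^{-n}\one^{\otimes n}$
and $e=f-g$. Because $h=K\one/3$, we have $h^{\otimes n}=K^{\otimes n}g$ and
$g'K^{\otimes n}g=(29/27)^n$. Completing the square in \eqref{eq:form} gives
\begin{equation}\label{eq:square}
\phi(D)=(13/12)^n-(29/27)^n+e'K^{\otimes n}e.
\end{equation}

Put $\omega=\exp(2\pi\mathrm i/3)$ and $v=(\omega^{-1},1,\omega)'$. Below,
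$\bar v$ and $\bar z$ are complex conjugates, and a prime involves no
conjugation. The indicator of $r\equiv0\pmod3$ is
$(1+\omega^r+\omega^{-r})/3$. Taking $r=\sum_k(x_k-1)-b$, we find that for
$D_b$
\[
e=3^{-n}\bigl(\omega^{-b}v^{\otimes n}+\omega^{b}\bar v^{\otimes n}\bigr).
\]
Now $\one'v=0$, so $v'K\bar v=2/3$ and $v'Kv=\bar v'K\bar v=-1/3$. Also
$\omega^{2b}+\omega^{-2b}=\varepsilon_b$. Hence
\[
e'K^{\otimes n}e=9^{-n}\bigl\{2(2/3)^n+\varepsilon_b(-1/3)^n\bigr\},
\]
and \eqref{eq:square} gives the formula for $\phi(D_b)$.

Next let $t_1+\cdots+t_n=n$. Then $t\ne0$, so $P_t'f=P_t'e$. This vanishes if
some $t_k$ is zero, because $\one'v=0$. The only other possibility is
$t=(1,\ldots,1)$. Since $p_1'v=3\mathrm i/\sqrt2$, this $t$ gives
$P_t'e=z+\bar z$ with $z=\omega^{-b}(\mathrm i/\sqrt2)^n$. Therefore
\[
\beta_n(D_b)=2|z|^2+z^2+\bar z^2=2\cdot2^{-n}+\varepsilon_b(-1/2)^n.
\]
Eliminating $\varepsilon_b$ between the two formulas gives the last
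assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Cheng and Ye(2004)]{CY2004}
Cheng, S.-W. and Ye, K. Q. (2004). Geometric isomorphism and minimum
aberration for factorial designs with quantitative factors.
\emph{Ann. Statist.} \textbf{32} 2168--2185.

\bibitem[Delsarte(1973)]{D1973}
Delsarte, P. (1973). An algebraic approach to the association schemes of
coding theory. \emph{Philips Res. Rep. Suppl.} \textbf{10}.

\bibitem[Fang and Mukerjee(2000)]{FM2000}
Fang, K.-T. and Mukerjee, R. (2000). A connection between uniformity and
aberration in regular fractions of two-level factorials.
\emph{Biometrika} \textbf{87} 193--198.

\bibitem[Fries and Hunter(1980)]{FH1980}
Fries, A. and Hunter, W. G. (1980). Minimum aberration $2^{k-p}$ designs.
\emph{Technometrics} \textbf{22} 601--608.

\bibitem[Hickernell(1998)]{H1998}
Hickernell, F. J. (1998). A generalized discrepancy and quadrature error
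bound. \emph{Math. Comp.} \textbf{67} 299--322.

\bibitem[Hickernell and Liu(2002)]{HL2002}
Hickernell, F. J. and Liu, M.-Q. (2002). Uniform designs limit aliasing.
\emph{Biometrika} \textbf{89} 893--904.

\bibitem[Ma, Fang and Lin(2003)]{MFL2003}
Ma, C.-X., Fang, K.-T. and Lin, D. K. J. (2003). A note on uniformity and
orthogonality. \emph{J. Statist. Plann. Inference} \textbf{113} 323--334.

\bibitem[Sun, Chen and Liu(2011)]{SCL2011}
Sun, F., Chen, J. and Liu, M.-Q. (2011). Connections between uniformity and
aberration in general multi-level factorials.
\emph{Metrika} \textbf{73} 305--315.

\bibitem[Tang and Xu(2013)]{TX2013}
Tang, Y. and Xu, H. (2013). An effective construction method for multi-level
uniform designs. \emph{J. Statist. Plann. Inference} \textbf{143} 1583--1589.

\bibitem[Tang and Xu(2021)]{TX2021}
Tang, Y. and Xu, H. (2021). Wordlength enumerator for fractional factorial
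designs. \emph{Ann. Statist.} \textbf{49} 255--271.

\bibitem[Tang, Xu and Lin(2012)]{TXL2012}
Tang, Y., Xu, H. and Lin, D. K. J. (2012). Uniform fractional factorial
designs. \emph{Ann. Statist.} \textbf{40} 891--907.

\bibitem[Xu and Wu(2001)]{XW2001}
Xu, H. and Wu, C. F. J. (2001). Generalized minimum aberration for
asymmetrical fractional factorial designs.
\emph{Ann. Statist.} \textbf{29} 1066--1077.

\bibitem[Zhou and Xu(2014)]{ZX2014}
Zhou, Y.-D. and Xu, H. (2014). Space-filling fractional factorial designs.
\emph{J. Amer. Statist. Assoc.} \textbf{109} 1134--1144.

\end{thebibliography}
\end{document}
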